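\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[]{Ballistic annihilation with arbitrary speeds: $1/4$ is the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
We study ballistic annihilation on the line for a general law of speeds with an atom of mass $p$ at $0$. For every symmetric law, a stationary particle survives with probability at least $(2-p^{-1/2})_+^2$, which is the value known for three speeds. For every law with $N$ nonzero speeds, this probability is at most $(2-p^{-1/N})_+^N$. Both bounds are optimal for symmetric laws. We also show that a threshold need not exist: increasing $p$ can destroy survival, even for a symmetric law and Poisson starting points. The proofs rest on a factorization of generating series, which is then evaluated at a negative argument.}

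\bigskip

Particles $\bullet_1,\bullet_2,\ldots$ start from points $0=x_0<x_1<x_2<\cdots$ whose interdistances $\xi_n=x_n-x_{n-1}$ are i.i.d.\ with an atomless law $\mu$. They move at constant (signed) speeds $v_1,v_2,\ldots$, which are i.i.d.\ with an integrable law $\nu$ and independent of the positions. Two particles that meet annihilate. We assume that $p=\nu(\{0\})\in(0,1)$. Let $q_+$ be the probability that $0$ is ever reached, and let $q_-$ be the same probability for the system on $(-\infty,0)$. On the full line, a given stationary particle survives with probability
\[\theta=\theta(\nu,\mu)=(1-q_+)(1-q_-).\]

For symmetric laws on $\{-1,0,1\}$ and Poisson starting points, Sidoravicius and Tournier~\cite{ST18}, building on Haslegrave~\cite{H}, proved the prediction $\theta=(2-p^{-1/2})_+^2$ of~\cite{DRFP}. This was extended to all $\mu$ in~\cite{HST}. For three asymmetric speeds, Junge and Lyu~\cite{JL} obtained bounds on the transition, among them $\theta=0$ for $p\le1/4$. The coalescing and clustered variants~\cite{BJLRR,JORR} also have three speeds. With more speeds, particles going in the same direction can collide, and the renewal property behind these works is lost. There are results on finite systems~\cite{BM} and on the one-sided bullet problem~\cite{Dygert,Meisel}, but the only general survival criterion we know of is the elementary condition $p>1/2$ from~\cite{ST17}. Our main result covers any number of speeds.

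\begin{theorem}\label{thm:main}
For every atomless $\mu$, the following hold.
\begin{enumerate}[(a)]
\item If $\nu$ is symmetric, then $\theta\ge(2-p^{-1/2})_+^2$.
\item If $\nu$ is supported on $0$ and $N$ other points, then $\theta\le(2-p^{-1/N})_+^N$.
\end{enumerate}
The bound (a) is attained with three speeds. For all $\mu$, $p$ and $k\ge1$, the bound (b) with $N=2k$ is the supremum of $\theta$ over symmetric laws with $2k+1$ speeds.
\end{theorem}

Thus stationary particles survive at every $p>1/4$ for \emph{every} symmetric law, discrete or not. With $2k+1$ speeds they vanish when $p\le4^{-k}$, and the case $k=1$ is the theorem of~\cite{ST18}. One would like to conclude that each law of the moving particles has its own threshold, as Junge and Lyu~\cite{JL} expected for three asymmetric speeds. This is false.

\begin{theorem}\label{thm:no}
There are a law $\mu$, a law $\nu_*$ with no atom at $0$, and $0<p_1<p_2<1$ such that, for $\nu=p\delta_0+(1-p)\nu_*$,
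\[\theta>0\ \text{ at }p=p_1\qquad\text{and}\qquad\theta=0\ \text{ at }p=p_2.\]
One can require either of the following:
\begin{enumerate}[(a)]
\item the starting points are Poisson, and $\nu_*$ is symmetric with finite support;
\item $\nu_*$ consists of one negative and one positive speed, and $\mu$ has bounded support.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} has two steps. We first show that, for finitely many particles between two walls, avoiding the left wall and avoiding the right wall factorize in the manner of Wiener and Hopf. We then use the fact that particles disappear in pairs, so that certain generating series are even. Comparing $z$ with $-z$ gives the bounds, with no need for a continuity argument in $p$.

Section~\ref{sec:scales} shows optimality by superposing speeds of very different sizes. The last two sections prove the two parts of Theorem~\ref{thm:no}.

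\section{Factorization between two walls}

We write $[i,j]$ for the system made of $\bullet_i,\ldots,\bullet_j$ only, and call $t\mapsto x_i+v_it$ the \emph{line} of $\bullet_i$. A \emph{wall} is a line that has no effect on particles. A system \emph{touches} a line if one of its particles meets that line while alive. Since $\mu$ is atomless, almost surely no three of the lines under consideration are concurrent. We use two elementary facts and their mirror images.

\begin{itemize}
\item[(F1)] While $\bullet_k$ is alive, the particles on its two sides evolve as separate systems. It is annihilated when one of these first touches its line. (This observation is also at the root of~\cite{DRFP}.)
\item[(F2)] Adding $\bullet_j$ to $[i,j-1]$ changes nothing to the left of the line of $\bullet_j$. Indeed, the two systems always differ by one particle, the rightmost of the system that contains it. When it collides, this role passes to its partner, whose speed is larger.
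\end{itemize}
Almost surely $v_n=o(n)$ and $\liminf x_n/n>0$. By (F2), the systems $[1,n]$ therefore stabilize on bounded regions of space-time, and their limit is the infinite system.

Fix $w\le w'$ and $n\ge0$. The left wall is $t\mapsto wt$ and the right wall is $t\mapsto x_{n+1}+w't$. Let $a_j$ be the indicator that $[1,j]$ does not touch the left wall, with $a_0=1$ and $a_{-1}=0$. Let $b_i$ be the indicator that $[i,n]$ does not touch the right wall, with $b_{n+1}=1$. For $|z|<1$, set
\[U^+_w(z)=\sum_{n\ge0}\E[a_n]z^n,\qquad U^-_{w'}(z)=\sum_{n\ge0}\E[b_1]z^n,\qquad S_{w,w'}(z)=\sum_{n\ge0}\E[a_nb_1]z^n.\]

\begin{proposition}\label{prop:WH}
For all $n$, $a_n-a_{n-1}\in\{0,(-1)^n\}$ almost surely. Moreover,
\[S_{w,w'}(z)=(1-z)\,U^+_w(z)\,U^-_{w'}(z).\]
\end{proposition}

Both claims come from an inclusion-exclusion formula. Give index $0$ to the left wall, with $v_0=w$. For $0\le i<k$, write $i\Leftarrow k$ if $\bullet_k$ is the first particle of $[i+1,k]$ to touch line $i$, and let $t_{ik}$ be the time of this contact. In that case $v_k<v_i$, and the particles in between annihilate in pairs before $t_{ik}$, so that $k-i$ is odd.

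An \emph{$(i,t)$-chain} is a sequence $i=k_0\Leftarrow k_1\Leftarrow\cdots\Leftarrow k_r$, with $r\ge0$, such that $t>t_{k_0k_1}>t_{k_1k_2}>\cdots$. Let $a(i,t)$ be the indicator that $[i+1,n]$ does not touch line $i$ before time $t$.

\begin{lemma}\label{lem:chains}
Let $0\le i\le n$ and $t\in(0,\infty]$, with $v_i\le w'$. Summing over the $(i,t)$-chains such that $k_r\le n$, we have
\[\sum(-1)^r=a(i,t)\qquad\text{and}\qquad\sum(-1)^r\,b_{k_r+1}=a(i,t)\,b_{i+1}.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:WH}]
By the first identity, $a_j-a_{j-1}$ is the sum of $(-1)^r$ over the $(0,\infty)$-chains that end at $j$. All steps of a chain are odd, so $r\equiv j\pmod 2$. This proves the first claim. The second identity now reads
\[a_nb_1=\sum_{j=0}^n(a_j-a_{j-1})\,b_{j+1}.\]
Here $a_j-a_{j-1}$ depends on $(\xi_l,v_l)_{l\le j}$, and $b_{j+1}$ depends on $(\xi_{l+1},v_l)_{j<l\le n}$. These families are independent, and taking expectations gives the second claim.
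\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
By (F1), $\bullet_k$ is the first particle of $[i+1,n]$ to touch line $i$ if and only if $i\Leftarrow k$ and $a(k,t_{ik})=1$. Hence
\begin{equation}\label{eq:rec}
a(i,t)=1-\sum_k a(k,t_{ik}),
\end{equation}
where $k\le n$ ranges over the indices such that $i\Leftarrow k$ and $t_{ik}<t$. Sorting chains according to $k_1$, the first identity follows by downward induction on $i$.

The same induction shows that the second sum equals $b_{i+1}-\sum_ka(k,t_{ik})\,b_{k+1}$. By~\eqref{eq:rec}, it remains to check that $b_{k+1}=b_{i+1}$ whenever $a(k,t_{ik})=1$. In that case, in $[i+1,n]$, the particles $\bullet_{i+1},\ldots,\bullet_{k-1}$ annihilate each other to the left of the line of $\bullet_k$, without affecting $\bullet_k$. Since $v_k<w'$, that line stays to the left of the right wall. Thus $b_{i+1}=b_k$, and $b_k=b_{k+1}$ by (F2).
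\end{proof}

\section{Consequences of parity}

By Proposition~\ref{prop:WH}, the series
\[C^+_w(z)=(1+z)\,U^+_w(-z)=\sum_{n\ge0}\P(a_n\ne a_{n-1})\,z^n\]
has nonnegative coefficients and constant term $1$. So does its mirror image $C^-_w$. In particular $U^\pm_w>0$ on $(-1,1)$. For the wall $w=0$, let
\[e_+=\sum_{n\ge2\text{ even}}\P(a_n\ne a_{n-1}).\]
This is the expected number of $n$ such that $0$ is reached in $[1,n-1]$ but not in $[1,n]$. Define $e_-$ symmetrically. The following result implies Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:identity}
We have $C_0^\pm(1)=1+q_\pm+2e_\pm$ and
\[p\,(1+q_++2e_+)(1+q_-+2e_-)\le1,\]
with equality if $\theta>0$. In particular, if $\nu$ is symmetric and $e=e_\pm$, then
\begin{equation}\label{eq:theta}
\theta=\big(2+2e-p^{-1/2}\big)_+^2 .
\end{equation}
\end{proposition}

Let $E_w(z)$ be the generating series of the probability that $n$ particles are all annihilated without touching either of two walls of speed $w$. This series is \emph{even}. Set $\sigma_w(z)=\nu(\{w\})\,zE_w(z)$, which is odd.

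\begin{lemma}\label{lem:renewal}
For $z\in[0,1)$, we have $\sigma_w(z)<1$ and
\begin{equation}\label{eq:two}
(1-z)\,U^+_wU^-_w=\frac{E_w}{1-\sigma_w},\qquad C^+_wC^-_w=\frac{(1+z)E_w}{1+\sigma_w}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:limit}
For $w=0$, if $C^+_0(1)<\infty$, then $\E[a_n]\to1-q_+$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Take $w=0$. The second identity in~\eqref{eq:two} gives $pz\,C^+_0C^-_0=(1+z)\sigma_0/(1+\sigma_0)$. Letting $z\uparrow1$,
\[p\,C^+_0(1)\,C^-_0(1)=\frac{2\sigma_0(1)}{1+\sigma_0(1)}\le1 .\]
Lemma~\ref{lem:limit} therefore applies, and $1-q_+=\sum_{n\ge0}(-1)^n\P(a_n\ne a_{n-1})$. Adding $C^+_0(1)$ gives $2+2e_+$, which is the claimed value of $C^+_0(1)$. The same holds on the other side.

Next, the first identity in~\eqref{eq:two} gives
\begin{equation}\label{eq:thetalim}
\theta=\lim_{z\uparrow1}\frac{(1-z)E_0(z)}{1-\sigma_0(z)}.
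\end{equation}
Since $E_0(1)\le1/p$, the condition $\theta>0$ forces $\sigma_0(1)=1$, which is the case of equality.

Finally, let $\nu$ be symmetric. If $\theta>0$, equality gives $1-q_\pm=2+2e-p^{-1/2}$. If $\theta=0$, then $q_\pm=1$ and the inequality gives $2+2e\le p^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
If neither wall is touched, all surviving particles have speed $w$. We cut the configuration at these particles, as is done for the skyline of~\cite{HST,HT}. By (F1), the pieces are arbitrary configurations counted by $E_w$, and they involve disjoint sets of interdistances. Thus $S_{w,w}=\sum_{m\ge0}E_w\sigma_w^m$, and $\sigma_w<1$ on $[0,1)$ because $S_{w,w}$ is finite there. It remains to apply Proposition~\ref{prop:WH} at $z$ and at $-z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By Borel--Cantelli, $a_n$ is eventually constant (see~\cite{Meisel} for a related statement on truncations). If $0$ is reached in the infinite system, this constant is $0$. Conversely, suppose it is $0$, and let $\bullet_{k(n)}$ be the first particle to reach $0$ in $[1,n]$. Then $a_{k(n)-1}=1$, so $k(n)$ is bounded. Some fixed particle therefore reaches $0$ in infinitely many of the systems $[1,n]$, hence also in the infinite system.
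\end{proof}

\paragraph{\bf Remark.} If $\nu$ has only one negative speed, then $(0,\infty)$-chains for $w=0$ have $r\le1$, so $e_+=0$. For three speeds, \eqref{eq:theta} is thus the formula of~\cite{ST18,HST}. With Poisson starting points and any larger symmetric support, $e\ge\P(a_2\ne a_1)>0$, so stationary particles survive even at $p=1/4$.

\section{Finitely many speeds}

Assume that $\nu$ has finite support, with negative speeds $w_1<\cdots<w_k$. Let $\mathcal P_n$ be the event that, in $[1,n]$, all particles are annihilated, $\bullet_n$ reaches $0$, and the wall $t\mapsto w_kt$ is not touched. Set $P=P(\nu,\mu)=\sum_n\P(\mathcal P_n)$, with $P=0$ if $k=0$.

\begin{proposition}\label{prop:finite}
With $s_i=\sigma_{w_i}(1)\in[0,1]$, we have
\[1-q_+\le\prod_{i=1}^k(1-s_i)\qquad\text{and}\qquad C^+_0(1)\le\frac1{1+P}\prod_{i=1}^k(1+s_i).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
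Assume $\theta>0$. The proposition and its mirror image provide $N$ numbers $s_i$, with mean $\bar s$. By Proposition~\ref{prop:identity} and the inequality of arithmetic and geometric means, $1/p\le(1+\bar s)^N$ and $\theta\le(1-\bar s)^N$. Eliminating $\bar s$ gives the bound.
\end{proof}

The same two propositions give a criterion that we need later. For symmetric $\nu$ with $k$ negative speeds,
\begin{equation}\label{eq:crit}
4^kp<(1+P)^2\quad\Longrightarrow\quad\theta=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Set $w_{k+1}=0$. We raise the speed of the wall from $w_1$, where $U^+_{w_1}=1/(1-z)$, up to $0$.

As $w\downarrow w_i$, the series $U^+_w$ converges to a series $U^+_{w_i+}$. It counts the configurations that avoid the wall of speed $w_i$ and have no survivor of speed $w_i$. Cutting at the first survivor of speed $w_i$ gives $U^+_{w_i}=U^+_{w_i+}+\sigma_{w_i}U^+_{w_i}$, that is,
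\[U^+_{w_i+}=(1-\sigma_{w_i})\,U^+_{w_i}.\]

Now let $w_i<w<w'<w_{i+1}$. By Proposition~\ref{prop:WH}, $U^+_w/U^+_{w'}=S_{w,w'}/S_{w',w'}$. Both series on the right are even, since a survivor would have its speed in $[w,w']$. As $w'\uparrow w_{i+1}$ we have $U^+_{w'}\to U^+_{w_{i+1}}$, because almost surely no collision takes place on a given wall. Hence $G_i=U^+_{w_i+}/U^+_{w_{i+1}}$ is even. Also $G_i\ge1$ on $[0,1)$, since increasing $w$ makes the left wall easier to touch. Multiplying over $i$, and evaluating at $z$ and at $-z$, we get
\[(1-z)\,U^+_0=\prod_{i=1}^k\frac{1-\sigma_{w_i}}{G_i},\qquad C^+_0=\prod_{i=1}^k\frac{1+\sigma_{w_i}}{G_i}.\]

It remains to show that $G_k(z)\ge1+\sum_n\P(\mathcal P_n)z^n$ and to let $z\uparrow1$. Take a configuration in $\mathcal P_n$, and append particles that do not touch the vertical line through $x_n$. The two parts stay on opposite sides of this line, so the result is counted by $U^+_{w_k+}$. It is not counted by $U^+_0$, and $n$ is recovered as the largest index of a particle that reaches $0$. Therefore $U^+_{w_k+}\ge\big(1+\sum_n\P(\mathcal P_n)z^n\big)U^+_0$.
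\end{proof}

\section{Separation of scales}\label{sec:scales}

Consider first the symmetric law on $\{-1,0,1\}$ with mass $\pi$ at $0$. Let $f$ be the generating series of the index of the first particle to reach $0$, and let $\sigma=\sigma_0$. Then $(1-z)U_0^\pm=1-f$ and $C_0^\pm=1+f$. With $\rho(z)=\frac{1-z}{1+z}$, the identities~\eqref{eq:two} become
\begin{equation}\label{eq:rho}
\rho(z)=\rho(f)^2\rho(\sigma),\qquad\big(1-\rho(\sigma)\big)\big(1+\rho(f)\big)^2=4\pi\big(1-\rho(z)\big).
\end{equation}
For $z\in(0,1)$, the first equation makes $\rho(\sigma)$ decreasing in $\rho(f)$ and the second makes it increasing. So $f$ and $\sigma=\sigma^\pi$ are uniquely determined and continuous in $(\pi,z)$, and they do not depend on $\mu$ (the universality of $f$ is due to~\cite{HST}).

Let $\pi>1/4$. Then $\sigma(1)=1$ and $f(1)=\pi^{-1/2}-1$, and~\eqref{eq:thetalim} gives $\sigma'(1)=(2\sqrt\pi-1)^{-2}$. Call \emph{block} a configuration counted by $\sigma$, namely one counted by $E_0$ followed by a stationary particle. Blocks have total probability $1$. Let $\Phi_\pi\mu$ be the law of the position of the last particle of a block. Applying universality to an exponential tilt of $\mu$, we see that Laplace transforms satisfy
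\begin{equation}\label{eq:laplace}
\widehat{\Phi_\pi\mu}=\sigma^\pi\circ\widehat\mu .
\end{equation}
In particular $\Phi_\pi$ multiplies the mean by $\sigma'(1)$. Being a block does not depend on $\xi_1$, so $\Phi_\pi\mu$ is the convolution of $\mu$ with another law. It is thus atomless, and it inherits any bound on the density of $\mu$.

Given $\nu$, let $\nu^{\pi,\eps}$ be the law of a speed that equals $\pm1$ with probability $\frac{1-\pi}2$ each, and otherwise equals $\eps v$ with $v$ of law $\nu$.

\begin{proposition}\label{prop:scales}
Let $\nu$ be symmetric with finite support, and let $\pi\in(1/4,1)$. Then
\begin{align*}
\liminf_{\eps\to0}\theta(\nu^{\pi,\eps},\mu)&\ge(2-\pi^{-1/2})^2\,\theta(\nu,\Phi_\pi\mu),\\
\liminf_{\eps\to0}P(\nu^{\pi,\eps},\mu)&\ge P(\nu,\Phi_\pi\mu).
\end{align*}
\end{proposition}

Take $\pi=p^{1/k}$ and apply the first inequality $k-1$ times, starting from three speeds. This gives symmetric laws with $2k+1$ speeds for which $\theta$ approaches $(2-p^{-1/2k})^{2k}$, whenever $p>4^{-k}$. The proof of Theorem~\ref{thm:main} is then complete.

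\begin{proof}
Fix finitely many particles. Almost surely, for small $\eps$, they evolve in two stages. In the first stage, the particles of speed $\pm1$ collide with each other and with the slow ones exactly as if the latter were stationary. Slow particles move by $O(\eps)$ during this stage. In the second stage, the remaining slow particles evolve as they would with their unscaled speeds, which have law $\nu$ and are independent of the first stage.

Primes refer to the model $(\nu,\Phi_\pi\mu)$. A sequence of $m$ blocks whose last particles realize $\mathcal P'_m$ realizes some $\mathcal P_n$ for small $\eps$. Fatou's lemma gives the second inequality.

For the first one, note that in the limit $0$ is not reached if and only if the configuration consists of $m\ge0$ blocks with $a'_m=1$, followed by a piece whose first stage leaves no slow particle and no left-going one. The series of that piece is $(1-\sigma)(1-f)/(1-z)$. Let $n_1,n_2,\ldots$ be the numbers of particles in i.i.d.\ blocks, and set
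\[H(z)=\sum_{m\ge0}\E\big[(a'_m-a'_{m-1})z^{n_1+\cdots+n_m}\big]=(1-\sigma)\sum_{m\ge0}\E\big[a'_mz^{n_1+\cdots+n_m}\big].\]
Then $(1-z)U^+_0\to(1-f)H$ coefficientwise. All $n_l$ are odd, so the even coefficients of $H$ are nonnegative with sum $1+e'$, and the odd ones are nonpositive with sum $-(q'+e')$. Since $f$ is odd, Fatou's lemma gives
\begin{align*}
\liminf_{\eps\to0}(2+2e)&\ge2+2e'+2f(1)(q'+e')\\
&=(1+f(1))(1+q'+2e')+(1-f(1))(1-q').
\end{align*}
We may assume $\theta'>0$. By Proposition~\ref{prop:identity}, the right-hand side then equals $(\pi p')^{-1/2}+(2-\pi^{-1/2})\sqrt{\theta'}$, and we conclude by~\eqref{eq:theta}.
\end{proof}

\section{A symmetric law without threshold}

We surround five slow speeds with $k$ scales of faster ones, all nearly critical. The fast scales then stretch the interdistances between slow particles very unevenly, and this helps stationary particles. A small increase of $p$ moves the fast scales away from criticality and removes this help.

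Let $\gamma=2^{-2^k}$, $y=\frac14-10^{-4}$ and $h_2=\frac12\cdot10^{-4}$. For $0<h\le h_2$, define $\nu_h$ by
\[(1+h)\,\nu_h=(y+h)\,\delta_0+\tfrac{1-y}4\big(\delta_{-1-\gamma}+\delta_{-1}+\delta_1+\delta_{1+\gamma}\big),\]
so that $y\le\nu_h(\{0\})<1/4$. Let $\pi_j=\frac{4^{j-1}+h}{4^j+h}>\frac14$, and let $\mu_h=\Phi_{\pi_1}\cdots\Phi_{\pi_k}\mathrm{Exp}(1)$.

\begin{lemma}\label{lem:h1}
For $k\ge3$, there is $h_1\in(0,h_2)$ such that $\theta(\nu_{h_1},\mu_{h_1})>0$.
\end{lemma}

\begin{lemma}\label{lem:h2}
For $k$ large enough, $P(\nu_{h_2},\mu_{h_2})>1-10^{-4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:no}(a)]
Fix such a $k$. Starting from $\nu_h$, apply the maps $\nu\mapsto\nu^{\pi_j,\eps_j}$ for $j=1,\ldots,k$, with the same $\eps_j$ for $h=h_1$ and $h=h_2$. By Proposition~\ref{prop:scales}, if $\eps_1,\ldots,\eps_k$ are successively chosen small enough, the conclusions of both lemmas pass to the resulting laws with exponential interdistances.

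After multiplication by $4^k+h$, the resulting law has mass $y+h$ at $0$, and its other masses do not depend on $h$. It is therefore of the form $p\delta_0+(1-p)\nu_*$ with $\nu_*$ fixed and $p=\frac{y+h}{4^k+h}$ increasing in $h$. At $h_1$ we have $\theta>0$. At $h_2$, there are $k+2$ negative speeds and
\[4^{k+2}p\le16(y+h_2)=4-8\cdot10^{-4}<(2-10^{-4})^2,\]
so $\theta=0$ by~\eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h1}]
At $\pi=1/4$, the equations~\eqref{eq:rho} give $\rho(\sigma)=\rho(f)\frac{2+\rho(f)}{1+2\rho(f)}$. Hence $\rho(f)\le\rho(\sigma)\le2\rho(f)$, and $\frac14\rho(\sigma)^3\le\rho(z)\le\rho(\sigma)^3$. By~\eqref{eq:laplace}, as $h\to0$, $\widehat\mu_h(s)$ converges to the $k$-th iterate of $\sigma^{1/4}$ at $\frac1{1+s}$. Call this limit $\varphi(s)$. Iterating the previous bounds,
\[\Big(\frac s{2+s}\Big)^{3^{-k}}\le\rho(\varphi(s))\le2\Big(\frac s{2+s}\Big)^{3^{-k}}.\]
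Choose $s_1,s_2$ so that $\frac s{2+s}$ equals $8^{-3^k}$ and $16^{-3^k}$ respectively. Then $\varphi(s_1)\ge\frac35$, $\varphi(s_2)\le\frac{15}{17}$ and $s_2/s_1\le2^{-3^k}\le\gamma/20$.

For small $h$, we thus have $\widehat\mu_h(s_1)\ge0.57$ and $\widehat\mu_h(s_2)\le0.9$. It follows that
\[\P\big(\xi_1\le\tfrac1{s_1}\big)\ge0.57-\exp(-1)\ge\tfrac15,\qquad\P\big(\xi_1>\tfrac1{20s_2}\big)\ge\tfrac1{10}-\tfrac1{20}=\tfrac1{20},\]
hence $\P(\xi_2<\gamma\xi_1)\ge\frac1{100}$. If moreover $v_1=-1$ and $v_2=-1-\gamma$, then $\bullet_2$ catches $\bullet_1$ before it reaches $0$, so $a_2\ne a_1$. Therefore $e\ge(\frac3{16})^2\frac1{100}$ and $2+2e>2.0007>y^{-1/2}$. We conclude by~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h2}]
Round the speeds $\pm(1+\gamma)$ to $\pm1$. The rounded model has $f(1)=1$, and its series $f$ does not depend on $k$. Let $\mathcal Q_n$ be the following event, for some $m\ge1$:
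\begin{itemize}
\item the rounded system $[1,n]$ has exactly $2m$ survivors, all left-going, the last one being $\bullet_n$;
\item their true speeds form a well-parenthesized word, where $-1$ opens and $-1-\gamma$ closes.
\end{itemize}
With $\mathrm{Cat}_m$ the Catalan numbers, $\sum_n\P(\mathcal Q_n)z^n=\sum_{m\ge1}\mathrm{Cat}_m4^{-m}f(z)^{2m}$, which equals $1$ at $z=1$. Fix $n_0$, independent of $k$, such that $\sum_{n\le n_0}\P(\mathcal Q_n)>1-10^{-5}$.

Call the first $n_0$ positions \emph{good} if $x_{n_0}\le\gamma^{-1/2}$, all interdistances exceed $2\gamma^{1/2}$, and any two numbers of the form $x_j-x_i$ or $\frac12(x_j-x_i)$ coming from distinct pairs $i<j$ differ by more than $2\gamma^{1/2}$. For good positions, rounding changes the crossing time of two lines with different rounded speeds by at most $\gamma^{1/2}$, so it preserves the order of these crossings. Two lines with the same rounded speed do not cross before time $2x_{n_0}$. The true system therefore has the same collisions as the rounded one up to time $x_{n_0}$. On $\mathcal Q_n$, the $2m$ remaining particles have then passed $0$, and they later annihilate according to the parentheses. Each faster one stays to the right of its partner of speed $-1$. Hence $\mathcal Q_n$ implies $\mathcal P_n$ for good positions.

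The law $\mu_{h_2}$ has density at most $1$. Its mean is $\prod_{j\le k}(2\sqrt{\pi_j}-1)^{-2}\le\exp(Ck^2)$, because $4\pi_j-1\ge2h_24^{-j}$. The positions are therefore good except with probability $O(\exp(Ck^2)\gamma^{1/2})$, which tends to $0$ as $k\to\infty$.
\end{proof}

\section{Three asymmetric speeds}

Let $\nu=\beta\delta_{-v}+p\delta_0+\alpha\delta_1$, with $\alpha=\lambda(1-p)$ and $\beta=(1-\lambda)(1-p)$. Consider two independent half-line systems. Let $n_+$ and $n_-$ be the ranks of the first particles to reach $0$ from the right and from the left, and let $\tau_+$ and $\tau_-$ be their arrival times. Let $f$ and $g$ be the generating series of $n_+$ and $n_-$, and set
\[X=\E[z^{n_++n_-};\tau_-<\tau_+<\infty],\quad Y=fg-X,\quad A=\alpha+pY,\quad B=\beta+pX.\]
The next lemma is the asymmetric form of the decomposition in~\cite{H,HST,HT}. At $z=1$, compare with~\cite{JL}.

\begin{lemma}\label{lem:first}
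For $z\in[0,1]$, $f=z\big(B+(1-B)f^2\big)$ and $g=z\big(A+(1-A)g^2\big)$.
\end{lemma}

We choose $\mu$ so that the race between $\tau_+$ and $\tau_-$ is decided by the largest interdistance. Let the \emph{levels} $u_n$ be i.i.d.\ uniform on $(0,1)$. Set $\xi_n=u_n$ if $u_n\le\frac12$ and $\xi_n=M^{u_n}$ otherwise, and take $v=1/\log M$.

For $z\in[\frac12,1)$, let $f_M(z)$ be the probability that $n_+<\infty$ and that the first $n_+$ levels are at most $z$. Define $g_M$, $X_M$ and $Y_M$ likewise. These are the values at $z$ of the above series for $\mu$ conditioned on $\{u_1\le z\}$, so they satisfy Lemma~\ref{lem:first}.

\begin{lemma}\label{lem:ode}
Every sequence $M\to\infty$ has a subsequence along which these four functions converge to nondecreasing, locally Lipschitz functions $f,g,X,Y$ on $[\frac12,1)$. The limits satisfy the equations of Lemma~\ref{lem:first}, as well as $Y(\frac12)=0$, $dX=g\,df$ and $dY=f\,dg$.
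\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:no}(b)]
We first solve the limit system. We have $A+B=1-p+pfg$ and $B/f+(1-B)f=1/z=A/g+(1-A)g$. These linear equations in $(A,B)$ give
\[B=pfg+Wf,\qquad A=pfg+Wg,\qquad\text{where }W=\frac{1-p-pfg}{f+g},\]
and then
\begin{equation}\label{eq:master}
(1/z-1)(f+g)=(1-f)(1-g)\big(1-p(1+f)(1+g)\big).
\end{equation}
Let $\kappa=\frac{f-g}{f+g}$. Then $B-A=(1-p-pfg)\kappa$, while
\[d(B-A)=p(g\,df-f\,dg)=\frac{2pfg}{1-\kappa^2}\,d\kappa.\]
Equating the two expressions of $d(B-A)$ and multiplying by $\kappa^2/(1-\kappa^2)$ shows that
\[J=(1-p)(\artanh\kappa-\kappa)-\frac{pfg\,\kappa^3}{1-\kappa^2}\]
does not depend on $z$. Note that $J=\kappa^3K$, where $K=(1-p)\big(\frac13+\frac{\kappa^2}5+\cdots\big)-p\big(\frac{f+g}2\big)^2$.

\smallskip
\noindent{\it Choice of parameters.} Let $\lambda\in[\frac12,\frac34]$ and $p\in[0.25,0.26]$. At $z=\frac12$ we have $f,g\le\frac12$, $A=\alpha$ and $Wf=\beta$. Hence $\alpha=\frac{2g-g^2}{1-g^2}$ and $\alpha f=pf^2g+\beta g$. The latter can be written
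\[(f-g)\big(\alpha-pg(f+g)\big)=-gD,\qquad\text{where }D=\alpha-\beta-pg^2.\]
So $|\kappa(\frac12)|$ lies between two positive constant multiples of $|D|$. Moreover
\[\frac\alpha g\,\frac{dg}{d\alpha}=\frac{(2-g)(1-g^2)}{2(1-g+g^2)}\le\frac43,\]
so that, at fixed $\lambda$,
\[\partial_pD\le-g^2\Big(1-\frac{8p}{3(1-p)}\Big)\le-c<0 .\]
Let $p_1=\frac14+\eta$ and $p_2=\frac14+2\eta$, with $\eta>0$ small. Since $D<0$ at $\lambda=\frac12$ and $D>0$ at $\lambda=\frac34$, we can fix $\lambda$ such that $D=0$ at $p_1$. Then $|D|\ge c\eta$ at $p_2$. We use the same subsequence of values of $M$ for $p_1$ and $p_2$.

\smallskip
\noindent{\it Survival at $p_1$.} Here $\kappa(\frac12)=0$, so $J=0$. At any zero of $\kappa$, \eqref{eq:master} gives $f=g\le p^{-1/2}-1$, hence $K\ge\frac{1-p}3-(1-\sqrt p)^2>0$. The zeros of $\kappa$ thus form an open and closed set, and $f\equiv g$. By~\eqref{eq:master}, $f(z)\to p^{-1/2}-1$ as $z\uparrow1$. Since $q_+\ge f_M(z)$ and $q_-\ge g_M(z)$, we get $\liminf_Mq_\pm\ge p^{-1/2}-1$. But $p(1+q_+)(1+q_-)\le1$ by Proposition~\ref{prop:identity}. So $q_\pm\to p^{-1/2}-1<1$, and $\theta>0$ for large $M$.

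\smallskip
\noindent{\it Extinction at $p_2$.} Since $K(\frac12)\ge\frac{1-p}3-\frac p4$, we have $|J|\ge c'\eta^3$. Let $f_1,g_1$ be the limits of $f,g$ at $z=1$. If $p(1+f_1)(1+g_1)=1$, then $1-f_1$ and $1-g_1$ are $O(\eta)$. So are $\kappa$ and $K$ at $z=1$, which gives $J=O(\eta^4)$ and is impossible for small $\eta$.

By~\eqref{eq:master}, we therefore have $p(1+f_1)(1+g_1)<1$, and exactly one of $f_1,g_1$ equals $1$. Say $f_1=1$, the other case being identical with $A$ and $q_-$. Then
\[\lim_{z\uparrow1}(2B-1)=\frac{(1-g_1)\big(1-2p(1+g_1)\big)}{1+g_1}>0 .\]
Hence $\beta+pX_M(z)>\frac12$ for some $z$ and all large $M$. In the model with parameter $M$, this implies $B(1)>\frac12$. Lemma~\ref{lem:first} at $z=1$ reads $(1-q_+)\big(B-(1-B)q_+\big)=0$, so $q_+=1$ and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
A left-going particle cannot be hit from the right, so the system on its right is an independent copy of the whole. Let $\Delta$ be the generating series of the index of the partner of $\bullet_1$, on the event that $\bullet_1$ goes right and this partner goes left. When $0$ is reached, $\bullet_1$ either goes left, or is stationary, or hits a stationary particle before the first visitor from the right does, or hits a left-going particle. These four cases give
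\[f=z\beta+zpf^2+zpX+\Delta f .\]
Now consider the event that $\bullet_1$ goes right and that $\bullet_j$ is the first particle of $[2,j]$ to reach $x_1$. Its series is $z\alpha f$. On this event, either $\bullet_1$ collides with $\bullet_j$, or it hits a stationary particle whose second visitor from the right is $\bullet_j$. Thus $z\alpha f=\Delta+zpXf$. Substituting gives the first equation, and the second is its mirror image.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
The increments of $f_M$ and $g_M$ are bounded by those of $\sum_nz^n$, and the increments of $X_M$ and $Y_M$ by those of $f_Mg_M$. The Arzel\`a--Ascoli theorem gives the subsequence, and the equations pass to the limit.

Fix $z<1$, and restrict to the event that all the levels involved are at most $z$. On this event $n_\pm$ have geometric tails, uniformly in $M$. If the largest level on one side exceeds $\frac12$, then $\log\tau_\pm/\log M$ is within $o(1)$ of that level. If it does not, then $\tau_\pm=M^{o(1)}$, and more precisely $\tau_-$ is tight while $\tau_+\to\infty$. The two largest levels are independent, with bounded densities. So, up to an event of vanishing probability, $\tau_-<\tau_+$ if and only if the largest level on the left is smaller than the one on the right, or both are at most $\frac12$. Hence $X(z)=f(\frac12)g(\frac12)+\int_{1/2}^zg\,df$, and the claims on $Y=fg-X$ follow.
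\end{proof}

\paragraph{\bf Remark.}
The first counterexample uses many speeds, and the second uses a very uneven law of interdistances. We have not determined whether the asymmetric three-speed model has a single threshold when the starting points are Poisson.

\end{document}
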